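\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Modular Rado Boundedness and Symbolic Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A basic result of arithmetic Ramsey theory is \emph{Rado's theorem} \cite{Rado}. Call the sum of a nonempty subset of the coefficients of an equation $a_1x_1+\dots+a_nx_n=0$ a \emph{subsum}. The theorem says that every finite coloring of the positive integers contains a monochromatic solution exactly when some subsum is zero. Rado conjectured that, when no subsum is zero, the solutions can be avoided with a number of colors that depends only on $n$. Fox and Kleitman \cite{FK} proved this for $n=3$, using at most 24 colors. In this paper we ask what becomes of their theorem when the integers are replaced by a ring of residues or by a field.

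Two modular versions of Rado's conjecture have been proposed. In the first, due to Fox and Kleitman \cite[Conjecture 5]{FK}, only the units of $\Z/q\Z$ are colored (see also \cite[Section 11]{Leader60}). We state it for prime power moduli.

\begin{conjecture}[Fox and Kleitman]\label{ConjFK}
For every $n$ there is a number $K(n)$ with the following property. If $q$ is a prime power and no subsum of $a_1,\dots,a_n$ is zero modulo $q$, then the units of $\Z/q\Z$ have a $K(n)$-coloring with no monochromatic solution to $a_1x_1+\dots+a_nx_n\equiv0\pmod q$.
\end{conjecture}

In the second, due to Mili\'cevi\'c \cite[Section 11]{Leader60}, all residues are colored. He observed that it would imply Rado's conjecture. Both versions are discussed under Problem 21 of Green's list \cite{Green}.

\begin{conjecture}[Mili\'cevi\'c]\label{ConjM}
For every $n$ there is a number $K(n)$ with the following property. Let $a_1,\dots,a_n\in\Z/2^r\Z$, and let $d\le r$ be the largest integer such that $2^d$ divides a subsum. Then $\Z/2^r\Z$ has a $K(n)$-coloring in which every monochromatic solution to $a_1x_1+\dots+a_nx_n=0$ has all $x_i$ divisible by $2^{r-d}$.
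\end{conjecture}

Our first contribution is a family of counterexamples to both conjectures. They have only three variables, which is the case where the integer statement is known to be true. We write $[N]:=\{1,\dots,N\}$.

\begin{theorem}\label{ThmModular}
For every $k\ge1$ there is an integer $N$ such that, for all $m>N$, every $k$-coloring of the subset $\{i+jm: i,j\in[N]\}$ of $\Z/m^2\Z$ contains a monochromatic solution to
\[
x+y\equiv(m+1)z \pmod{m^2}.
\]
\end{theorem}

\begin{corollary}\label{CorFalse}
Conjectures \ref{ConjFK} and \ref{ConjM} are false for every $n\ge3$. The first already fails for the moduli $q=p^2$.
\end{corollary}

Over the positive integers, three colors suffice to avoid the solutions to $x+y=(m+1)z$ for all $m\ge3$ \cite[Lemma 4.4]{CDW}. Theorem \ref{ThmModular} depends on the subsum $-m$, which is nonzero but nilpotent modulo $m^2$.

It is natural to ask next about fields, where this cannot happen. Rado's theorem holds over every infinite integral domain, by work of Bergelson, Deuber, Hindman, and Lefmann \cite{BDHL} and of Byszewski and Krawczyk \cite{BK}. However, the number of colors used in \cite{BK} depends on the equation. Our second contribution removes this dependence for three variables, and so extends the theorem of Fox and Kleitman from $\Q$ to every field.

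\begin{theorem}\label{ThmFields}
There is an absolute constant $C$ with the following property. Let $F$ be a field, and let $a,b,c\in F$ have no subsum equal to zero. Then $F^\times$ has a coloring with no monochromatic solution to $ax+by+cz=0$ that uses
\begin{enumerate}
\item at most $C\log_2 p$ colors if $F$ has characteristic $p>0$;
\item at most $C$ colors if $F$ has characteristic $0$.
\end{enumerate}
\end{theorem}

Part 2 adapts the method of \cite{FK} to number fields. Part 1 needs a different argument, because a finite field has no nontrivial absolute value on which to base a coloring. It gives the following analogue of Conjecture \ref{ConjFK} for $n=3$.

\begin{corollary}\label{CorFinite}
Fix a prime $p$. The number of colors needed to avoid the nonzero solutions to a three variable equation over $\F_{p^e}$ with no zero subsum is bounded independently of $e$ and of the equation.
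\end{corollary}

We do not decide whether the factor $\log_2p$ can be removed. In particular, the restriction of Conjecture \ref{ConjFK} to $n=3$ and \emph{prime} moduli, which Green singles out in \cite{Green}, is not settled here.

Our approach resembles an idea of Chang, De Loera, and Wesley \cite[Lemma 4.5]{CDW}. They color polynomial expressions in the coefficients of an equation, so that a single finite argument applies to all values of the parameters. For Theorem \ref{ThmModular} we let the parameter be nilpotent. For Theorem \ref{ThmFields} we use one list of expressions in $a,b,c$ to construct colorings for all equations at once.

In Section \ref{SecEncoding} we describe the symbolic set behind the counterexamples. Section \ref{SecLemmas} contains the coloring lemmas for fields with an absolute value. In Section \ref{SecMain} we construct the colorings in positive characteristic and then prove the results stated above.

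\section{Symbolic Sets and Encoding}\label{SecEncoding}

In this section we find, for each $k$, a finite set of polynomials in a parameter $\eps$ that forces a monochromatic solution to $x+y=(1+\eps)z$ modulo $\eps^2$. In \cite{CDW} such sets are certified by a SAT solver for three colors. To handle every $k$ we use a Ramsey theorem.

\subsection{Background on Parameter Sets}

Call $(P,Q)$ an \emph{admissible pair} in $[N]$ if $P$ and $Q$ are disjoint nonempty subsets of $[N]$ with $\min P<\min Q$. We need the following case of the Graham--Rothschild theorem \cite{GR}. It is the case of 2-parameter words inside a 4-parameter word over a one-letter alphabet.

\begin{theorem}[Graham and Rothschild]\label{ThmGR}
For every $k$ there is an $N$ such that the following holds for every $k$-coloring of the admissible pairs in $[N]$. There are disjoint nonempty sets $B_1,\dots,B_4\subseteq[N]$ with $\min B_1<\dots<\min B_4$ such that all admissible pairs $(P,Q)$ in which $P$ and $Q$ are unions of some of the $B_i$ have the same color.
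\end{theorem}

\subsection{Encoding of the Problem}

Let $T_N:=\{i+j\eps: i,j\in[N]\}\subset\Z[\eps]$. We encode the admissible pair $(P,Q)$ by the polynomial $|Q|+|P|\eps\in T_N$.

\begin{lemma}\label{LemSymbolic}
Let $k$ and $N$ be as in Theorem \ref{ThmGR}. Every $k$-coloring of $T_N$ contains a monochromatic triple $(x,y,z)$ with $x+y\equiv(1+\eps)z\pmod{\eps^2}$.
\end{lemma}

\begin{proof}
Give each admissible pair the color of its encoding. Take $B_1,\dots,B_4$ from Theorem \ref{ThmGR}, and put $u_i:=|B_i|$. The pairs
\[
(B_1\cup B_4,\,B_3),\qquad (B_2\cup B_3,\,B_4),\qquad (B_1\cup B_2,\,B_3\cup B_4)
\]
are admissible. Hence their encodings
\[
x=u_3+(u_1+u_4)\eps,\qquad y=u_4+(u_2+u_3)\eps,\qquad z=(u_3+u_4)+(u_1+u_2)\eps
\]
have the same color. Expanding gives $(1+\eps)z-x-y=(u_1+u_2)\eps^2$.
\end{proof}

\begin{example}
If every $u_i$ is $1$, then $x=y=1+2\eps$ and $z=2+2\eps$. Substituting $\eps=7$ gives the solution $15+15\equiv8\cdot16\pmod{49}$.
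\end{example}

\section{Absolute value coloring lemmas}\label{SecLemmas}

Here we collect the colorings needed in characteristic zero. They are versions of the logarithmic and $p$-adic colorings in \cite{FK} and \cite[Section 3]{CDW}.

Throughout this section $F$ is a field with an absolute value $|\cdot|$. Either it is non-archimedean, and we set $\delta:=0$, or it is induced by an embedding $F\subseteq\C$, and we set $\delta:=1$. For $\alpha\in\R/\Z$, let $\|\alpha\|$ be the distance from $\alpha$ to $0$. We begin with two variables.

\begin{lemma}\label{LemPair}
Let $s,t\in F^\times$ with $s+t\ne0$. There is an 8-coloring of $F^\times$ such that any $x,y$ of the same color satisfy
\[
|sx+ty|\ge 2^{-4\delta}\,|s+t|\,\min(|x|,|y|).
\]
\end{lemma}

\begin{proof}
By symmetry assume $|s|\ge|t|$. Put $g:=-s/t$ and $\rho:=|1-g^{-1}|=|s+t|/|s|$. With $u:=y/(gx)$ we have $sx+ty=sx(1-u)$. So it is enough to ensure that $|1-u|\ge2^{-4\delta}\rho$.

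Suppose $\delta=0$. Then $\rho\le1$, so $U:=\{v:|1-v|<\rho\}$ is a subgroup of $F^\times$, and $g\notin U$. The graph on $F^\times/U$ joining $xU$ to $gxU$ has no loops and has maximum degree at most two, so it has a proper 3-coloring. If $xU$ and $yU$ have the same color, then $u\notin U$, as required.

Suppose $\delta=1$, and let $\tau:=\log g\neq0$ be the principal logarithm. Since $\operatorname{Re}\tau\ge0$, we have $\rho=|1-e^{-\tau}|\le|\tau|$. Define a homomorphism $\omega:\C^\times\to\R/\Z$ by
\[
\omega(v):=\begin{cases}
\dfrac{\log|v|}{2\operatorname{Re}\tau} & \text{if } \operatorname{Re}\tau\ge|\operatorname{Im}\tau|,\\[2ex]
\left\lfloor \dfrac{\pi}{|\operatorname{Im}\tau|}\right\rfloor\dfrac{\arg v}{2\pi} & \text{otherwise.}
\end{cases}
\]
In both cases $\|\omega(g)\|\ge1/4$, and $\|\omega(v)\|\le|\log v|/|\tau|$ for all $v$. Divide $\R/\Z$ into eight half-open arcs of equal length, and color $x$ by the arc containing $\omega(x)$.

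If $x$ and $y$ have the same color, then $\|\omega(u)\|>1/8$, so $|\log u|>\rho/8$. If $|1-u|\le1/2$, then $|\log u|\le2|1-u|$, and so $|1-u|>\rho/16$. Otherwise $|1-u|>1/2\ge\rho/4$.
\end{proof}

Now let $\E$ be an equation $ax+by+cz=0$ over $F$ with no zero subsum. For each subsum $s$ put
\[
\ell(s):=\log_2\frac{\max(|a|,|b|,|c|)}{|s|},\qquad\text{and let}\qquad \gamma:=\max(\ell(a),\ell(b),\ell(c)).
\]
The next lemma applies when the coefficients have different sizes.

\begin{lemma}\label{LemUnbalanced}
Name the coefficients so that $\ell(c)=\gamma$. Suppose that
\begin{enumerate}[(i)]
\item $\gamma>100\delta$,
\item $\ell(a+b),\ \ell(b+c),\ \ell(c+a)\le20\gamma$,
\item $\ell(a+b)\le\frac45\gamma$.
\end{enumerate}
Then $F^\times$ has a coloring with $231\cdot8^3$ colors and no monochromatic solution to $\E$.
\end{lemma}

\begin{proof}
Scale $\E$ so that $\max(|a|,|b|,|c|)=1$. Color $x$ by $\lfloor10\gamma^{-1}\log_2|x|\rfloor \bmod 231$, together with its colors in Lemma \ref{LemPair} for the three pairs of coefficients.

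Suppose $(x,y,z)$ is a monochromatic solution, and let $X:=\max(|x|,|y|,|z|)$. Each variable has absolute value greater than $2^{-\gamma/10}X$ or less than $2^{-23\gamma}X$. Call it \emph{large} in the first case.

Case 1: All three variables are large. By Lemma \ref{LemPair}, (iii), and (i),
\[
|ax+by|\ge2^{-4\delta-9\gamma/10}X>2^{-\gamma}X\ge|cz|.
\]

Case 2: Exactly two are large. By Lemma \ref{LemPair} and (ii), the sum of their two terms has absolute value at least $2^{-4\delta-20\gamma-\gamma/10}X$. The third term has absolute value less than $2^{-23\gamma}X$, which is smaller.

Case 3: Exactly one is large. Its term has absolute value at least $2^{-\gamma}X$. The sum of the other two terms has absolute value at most $2^{\delta-23\gamma}X$, which is smaller.

In each case $ax+by+cz\ne0$, a contradiction.
\end{proof}

The last lemma applies when no subsum is small.

\begin{lemma}\label{LemBalanced}
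Suppose $F\subseteq\C$ and $\ell(s)\le L$ for all seven subsums $s$. Then $F^\times$ has a coloring with no monochromatic solution to $\E$ in which the number of colors depends only on $L$.
\end{lemma}

\begin{proof}
Scale $\E$ as before, and note that $L\ge0$. Let $\eta:=2^{-L}/10$, and choose an integer $M$ with $(M-1)\eta\ge\log(1/\eta)$. Divide the circle into arcs of length at most $\eta$. Color $x$ by the arc containing $\arg x$ and by $\lfloor\eta^{-1}\log|x|\rfloor\bmod M$.

Let $x_*$ be a variable of largest absolute value in a monochromatic solution. Each of the other two variables is either within $4\eta|x_*|$ of $x_*$ or has absolute value at most $\eta|x_*|$. Substituting into $\E$ gives a subsum $s$ with $|s|\le8\eta<2^{-L}$, a contradiction.
\end{proof}

\section{Three variable equations over rings and fields}\label{SecMain}

In the first two subsections $F$ is a field of characteristic $p>0$, and $a,b,c\in F$ have no zero subsum. We will color $x\in F^\times$ by examining the values $\lambda(fx)$, where $\lambda:F\to\F_p$ is linear and $f$ runs through a list of expressions in $a,b,c$. The first nonzero value plays the part of the last nonzero digit in Rado's coloring \cite{Rado}. The difficulty is to choose the list so that the variables of a monochromatic solution that stop earliest all stop at the same expression.

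\subsection{Symbolic Expressions in Characteristic $p$}

The key expression is
\[
w:=\frac{(ab+bc+ca)^2}{(a+b)(b+c)(c+a)}.
\]
Let $S_n\subseteq F$ be the $\F_p$-span of the monomials of degree $n$ in $a,b,c,w$. Let $\mu_n$ be the product of the first $n$ terms of the periodic sequence $a,b,c,a,b,c,\dots$, and put
\[
V_n:=\mu_n^{-1}S_n.
\]
Then $\F_p=V_0\subseteq V_1\subseteq V_2\subseteq\cdots$. We will use only identities and spanning sets, so any further relations among $a,b,c$ are harmless. Define
\[
h_c:=(a+c)(b+c)w-c^2(a+b)-2abc\in S_3,
\]
and define $h_a$ and $h_b$ by permuting $a,b,c$.

\begin{lemma}\label{LemIdentities}
We have
\[
(a+b)h_c=a^2b^2,\qquad (b+c)h_a=b^2c^2,\qquad (c+a)h_b=c^2a^2.
\]
Moreover, if $t$ is a coefficient and $s$ is a coefficient or a sum of two coefficients, then $(t/s)V_n\subseteq V_{n+6}$.
\end{lemma}

\begin{proof}
Since $ab+bc+ca=c(a+b)+ab$, the definition of $w$ gives
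\[
(a+b)(a+c)(b+c)w=c^2(a+b)^2+2abc(a+b)+a^2b^2.
\]
This is the first identity, and the others follow by symmetry.

Since $\mu_{n+6}=(abc)^2\mu_n$, for the last statement it is enough to show that $(abc)^2t/s\in S_6$. This is clear when $s$ is a coefficient. For $s=a+b$ the expression equals $c^2th_c$, and the other two sums are symmetric.
\end{proof}

We next describe the step from $V_{n-1}$ to $V_n$ when $\mu_n=c\mu_{n-1}$. In this case $V_{n-1}=\mu_n^{-1}cS_{n-1}$. For $f,f'\in S_j$, write $f\equiv f'$ if $f-f'\in cS_{j-1}$.

Let $n\ge4$ and $m:=n-3$. Put $A:=a-w$ and $B:=b-w$, and define elements of $S_{n-1}$ by
\[
g_i:=ab\,A^iw^{m-i},\qquad g_{-i}:=ab\,B^iw^{m-i}\qquad(0\le i\le m).
\]
Let $f_i:=bg_i$ for $-m\le i\le m$, and let $f_{m+1}:=ag_m$. We form four lists of elements of $S_n$:
\begin{align*}
L_1&:\quad f_{-m},\ f_{-m+1},\ \dots,\ f_{m+1};\\
L_2&:\quad ah_a\nu;\\
L_3&:\quad bh_b\nu;\\
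L_4&:\quad a^n,\ b^n,\ w^n,\ aw^{n-1},\ bw^{n-1},\ a^2w^{n-2},\ abw^{n-2},\ b^2w^{n-2}.
\end{align*}
In $L_2$ and $L_3$, the factor $\nu$ runs through the monomials of degree $n-4$ in $a,b,c,w$ in a fixed order.

\begin{lemma}\label{LemSpanning}
We have $ag_i\equiv f_{i+1}$ for $-m\le i\le m$. The lists $L_1,\dots,L_4$, together with $cS_{n-1}$, span $S_n$.
\end{lemma}

\begin{proof}
Let $D:=ab-(a+b)w$. Expanding the definition of $w$ gives $abD\equiv0$. Also
\[
bA-aw=aB-bw=AB-w^2=D.
\]
So in any product with a factor $ab$ we may replace $bA$ by $aw$, $aB$ by $bw$, and $AB$ by $w^2$. The first two replacements give $bg_{i+1}\equiv ag_i$ and $ag_{-i-1}\equiv bg_{-i}$ for $0\le i<m$. Together with the definition of $f_{m+1}$, this proves the first claim.

Now work modulo multiples of $c$. The third replacement shows that the $g_i$ span $abS_m$. Hence $L_1$ spans every monomial of degree $n$ divisible by $a^2b$ or $ab^2$. Next,
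\[
ah_a\equiv a^3w+a^2b(w-a),\qquad bh_b\equiv b^3w+ab^2(w-b).
\]
So $L_1,L_2,L_3$ also span every monomial divisible by $a^3w$ or $b^3w$. The monomials of degree $n$ in $a,b,w$ divisible by none of $a^2b$, $ab^2$, $a^3w$, $b^3w$ are those in $L_4$.
\end{proof}

When the last factor of $\mu_n$ is $a$ or $b$, we define the four lists by permuting $a,b,c$ cyclically. Lemma \ref{LemSpanning} then holds with the same permutation.

\subsection{Coloring Linear Functionals}

A \emph{functional} is an $\F_p$-linear map $\varphi:F\to\F_p$. Its \emph{level} is the least $n$ such that $\varphi$ is nonzero on $V_n$, or $\infty$ if there is no such $n$.

Let $\varphi$ have finite level $n$. If $n\le3$, list the monomials of degree $n$ in $a,b,c,w$. If $n\ge4$, use the lists $L_1,L_2,L_3,L_4$ one after another. By Lemma \ref{LemSpanning}, there is a first entry $f$ with $\varphi(f/\mu_n)\ne0$. We call $f/\mu_n\in V_n$ the \emph{anchor} of $\varphi$. The \emph{label} of $\varphi$ records which of the following cases occurs, together with the stated information.
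\begin{itemize}
\item[(A)] $n\le3$. We record the position of the entry in its list.
\item[(B)] The entry is $f_{-m}$, or $f_{m+1}$, or one of the eight entries of $L_4$. We record which of these ten it is.
\item[(C)] The entry is $f_i$ with $-m<i\le m$. We record the parity of $i$.
\item[(D)] The entry is in $L_2$ or $L_3$. We record which of the two lists it is in.
\end{itemize}
There are at most $20+10+2+2=34$ labels.

We say that functionals $(\varphi_a,\varphi_b,\varphi_c)$ form a \emph{solution} if at least one has finite level and
\begin{equation}\label{EqFunctional}
\varphi_a(ag)+\varphi_b(bg)+\varphi_c(cg)=0\qquad\text{for all } g\in F.
\end{equation}
The members of smallest level are the \emph{leading} members of the solution. Note that if all members of finite level have the same level modulo $9$, and the smallest level is $n$, then
\begin{equation}\label{EqDeep}
\text{every member that is not leading vanishes on } V_{n+6}.
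\end{equation}

\begin{lemma}\label{LemAnchor}
Suppose that the members of finite level in a solution have the same label and the same level modulo $9$. Then all leading members have the same anchor.
\end{lemma}

\begin{proof}
Let $n$ be the smallest level. In cases (A) and (B), the label and $n$ determine the anchor. So suppose we are in case (C) or (D). By cyclic symmetry we may assume $\mu_n=c\mu_{n-1}$.

For $t\in\{a,b,c\}$ write $\Phi_t(f):=\varphi_t(f/\mu_n)$. All three members vanish on $V_{n-1}$, so each $\Phi_t$ vanishes on $cS_{n-1}$. Therefore \eqref{EqFunctional} gives
\begin{equation}\label{EqTwo}
\Phi_a(ag)+\Phi_b(bg)=0\qquad\text{for all } g\in S_{n-1}.
\end{equation}

Case (C). By \eqref{EqTwo} and Lemma \ref{LemSpanning},
\[
\Phi_a(f_{j+1})=-\Phi_b(f_j)\qquad(-m\le j\le m).
\]
Suppose $\varphi_a$ is leading, with anchor $f_i/\mu_n$, where $-m<i\le m$. Then $\Phi_b(f_{i-1})\ne0$, and $\Phi_b(f_j)=0$ for $j<i-1$. So $\varphi_b$ has level $n$ and anchor $f_{i-1}/\mu_n$. Its label differs from that of $\varphi_a$, a contradiction.

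Hence $\varphi_a$ is not leading, and $\Phi_a$ vanishes on $S_n$. It follows that $\Phi_b(f_j)=0$ for all $j\le m$. A leading member with a label of type (C) cannot have this property. Thus $\varphi_c$ is the only leading member, and there is nothing more to prove.

Case (D). Suppose the label is $L_2$. The argument for $L_3$ is the same with $a$ and $b$ exchanged. Let $f=ah_a\nu$ be any entry of $L_2$. By Lemma \ref{LemIdentities}, $bh_a=b^2c^2-ch_a\equiv0$. Applying \eqref{EqTwo} with $g=h_a\nu$ therefore gives $\Phi_a(f)=0$. So $\Phi_a$ vanishes on all of $L_2$, and $\varphi_a$ is not leading.

Now apply \eqref{EqFunctional} with $g=f/(b\mu_n)$. The first term vanishes by \eqref{EqDeep} and Lemma \ref{LemIdentities}, and we obtain $\Phi_b(f)+\Phi_c(cf/b)=0$. On the other hand,
\[
f+\frac{cf}{b}=\frac{a\nu\,(b+c)h_a}{b}=abc^2\nu\in cS_{n-1},
\]
so $\Phi_c(cf/b)=-\Phi_c(f)$. Hence $\Phi_b$ and $\Phi_c$ agree on every entry of $L_2$. If $\varphi_b$ and $\varphi_c$ are both leading, then each has its anchor at the first entry of $L_2$ where this common value is nonzero.
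\end{proof}

Once the anchors agree, we can finish by dividing the circle into arcs, as in Straus's coloring for inhomogeneous equations \cite{Straus}.

\begin{lemma}\label{LemFunctionals}
The functionals of finite level can be colored with at most $9\cdot34\cdot12^{12}(1+\log_2p)$ colors so that there is no solution whose members of finite level all have the same color.
\end{lemma}

\begin{proof}
Regard $v/p$ as an element of $\R/\Z$ for $v\in\F_p$, and divide $\R/\Z$ into twelve half-open arcs of equal length. Treat $\{a,b,c\}$ as a set of three symbols. For nonempty $I\subseteq\{a,b,c\}$, let $s_I$ be the corresponding subsum.

Let $\varphi$ have finite level and anchor $f$. Since $\varphi(f)\ne0$, there is a least integer $j\ge0$ with $\|2^j\varphi(f)/p\|\ge1/4$, and $j\le\log_2p$. The color of $\varphi$ consists of
\begin{itemize}
\item its level modulo $9$, its label, and the integer $j$;
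\item for each of the twelve pairs $(I,t)$ with $t\in I$, the arc containing $2^j\varphi(tf/s_I)/p$.
\end{itemize}

Suppose the members of finite level in a solution have the same color. Let $I$ index the leading members, and let $n$ be their level. By Lemma \ref{LemAnchor} they have a common anchor $f\in V_n$. Apply \eqref{EqFunctional} with $g=f/s_I$. If $t\notin I$, then $|I|\le2$, so $\varphi_t(tf/s_I)=0$ by Lemma \ref{LemIdentities} and \eqref{EqDeep}. Thus
\[
\sum_{t\in I}\varphi_t(tf/s_I)=0.
\]
Let $\varphi$ be any leading member. By linearity $\sum_{t\in I}\varphi(tf/s_I)=\varphi(f)$, and so
\[
\frac{2^j\varphi(f)}{p}=\sum_{t\in I}\left(\frac{2^j\varphi(tf/s_I)}{p}-\frac{2^j\varphi_t(tf/s_I)}{p}\right)\quad\text{in }\R/\Z.
\]
Each summand is a difference of two points in the same arc. Hence $\|2^j\varphi(f)/p\|<3/12$, which contradicts the choice of $j$.
\end{proof}

\subsection{Proofs of Main Results}

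We first obtain the counterexamples by specializing the symbolic set of Section \ref{SecEncoding}.

\begin{proof}[Proof of Theorem \ref{ThmModular}]
Take $N$ from Theorem \ref{ThmGR}. The substitution $\eps\mapsto m$ defines a ring homomorphism $\Z[\eps]\to\Z/m^2\Z$. It sends $\eps^2$ to zero and maps $T_N$ onto $\{i+jm:i,j\in[N]\}$. Pull the given coloring back to $T_N$ and apply Lemma \ref{LemSymbolic}. The image of the resulting triple is a monochromatic solution.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorFalse}]
Fix $n\ge3$ and $k\ge1$. Take $N$ from Theorem \ref{ThmModular}, and let $m>\max(N,4n)$. Consider the equation in $n$ variables
\begin{equation}\label{EqN}
x+(2n-5)y-2y_1-\dots-2y_{n-3}-(m+1)z=0.
\end{equation}
Setting every $y_i$ equal to $y$ turns it into $x+y=(m+1)z$. So every $k$-coloring of $\{i+jm:i,j\in[N]\}$ contains a monochromatic solution to \eqref{EqN} modulo $m^2$.

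Consider first a subsum that omits the coefficient of $z$. It is at least $1$ if it includes $2n-5$, and otherwise it is odd or negative. So it is a nonzero integer, of absolute value at most $2n$. Every other subsum has the form $u-m$ with $|u|\le2n$, and the value $u=0$ occurs.

If $m=p$ is prime, then no subsum is divisible by $p^2$. All the coefficients, and all the elements $i+jp$ with $i,j\in[N]$, are units modulo $p^2$. So $K(n)=k$ fails in Conjecture \ref{ConjFK} for $q=p^2$.

If $m=2^d$ and $r=2d$, then $2^d$ is the largest power of $2$ dividing a subsum. No element $i+jm$ with $i,j\in[N]$ is divisible by $2^{r-d}=m$. So $K(n)=k$ fails in Conjecture \ref{ConjM}.

Since $k$ was arbitrary, both conjectures are false for this $n$.
\end{proof}

We now turn to fields, beginning with positive characteristic.

\begin{proof}[Proof of Theorem \ref{ThmFields}, part 1, and Corollary \ref{CorFinite}]
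Well-order the functionals on $F$. For $x\in F^\times$, let $\lambda_x$ be the first functional $\lambda$ such that $f\mapsto\lambda(fx)$ has finite level. It exists because $1\in V_0$ and some $\lambda$ has $\lambda(x)\ne0$. Give $x$ the color of the functional $f\mapsto\lambda_x(fx)$ in Lemma \ref{LemFunctionals}.

Suppose $(x,y,z)$ is a monochromatic solution to $ax+by+cz=0$, and let $\lambda$ be the earliest of $\lambda_x,\lambda_y,\lambda_z$. The functionals
\[
\varphi_a(f):=\lambda(fx),\qquad \varphi_b(f):=\lambda(fy),\qquad \varphi_c(f):=\lambda(fz)
\]
satisfy \eqref{EqFunctional}, and at least one has finite level. If $\varphi_a$ has finite level, then $\lambda=\lambda_x$, so $\varphi_a$ has the color of $x$. The same holds for $\varphi_b$ and $\varphi_c$. This contradicts Lemma \ref{LemFunctionals}. The corollary is the case $F=\F_{p^e}$.
\end{proof}

In characteristic zero, the product formula supplies an absolute value to which one of the lemmas in Section \ref{SecLemmas} applies.

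\begin{proof}[Proof of Theorem \ref{ThmFields}, part 2]
By compactness it is enough to color each finite set $X\subseteq F^\times$. Consider the $\Q$-algebra generated by $X$, the seven subsums, and the inverses of all these elements. By the Nullstellensatz, its quotient by a maximal ideal is a number field. The elements of $X$ and the subsums have nonzero images in this field, and a coloring of it pulls back to $X$. So we may assume that $F$ is a number field.

For each place $v$ of $F$, let $|\cdot|_v$ extend the standard absolute value on $\Q$ below $v$, and put $n_v:=[F_v:\Q_v]/[F:\Q]$. Define $\delta_v$, $\ell_v$, and $\gamma_v$ as in Section \ref{SecLemmas}. Then $\sum_vn_v\delta_v=1$. Put
\[
h:=\sum_vn_v\log_2\max(|a|_v,|b|_v,|c|_v).
\]
The product formula gives $\sum_vn_v\ell_v(s)=h$ for every subsum $s$. The triangle inequality gives $\ell_v(s)\ge-2\delta_v$. So, writing $\ell_v^+:=\max(\ell_v,0)$, we have
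\begin{equation}\label{EqUpper}
\sum_vn_v\ell_v^+(s)\le h+2.
\end{equation}
At each place one of $\ell_v(a),\ell_v(b),\ell_v(c)$ is zero and the other two are at most $\gamma_v$. Hence
\begin{equation}\label{EqLower}
\sum_vn_v\gamma_v\ge\tfrac32h.
\end{equation}

If Lemma \ref{LemUnbalanced} applies at some place, we are done. Otherwise one of its three hypotheses fails at each place $v$. If (i) fails, then $\gamma_v\le100\delta_v$. If (ii) fails, then $20\gamma_v$ is at most $\ell_v^+(a+b)+\ell_v^+(b+c)+\ell_v^+(c+a)$. If (iii) fails, then the triangle inequality gives $\ell_v(a+b+c)\ge\frac45\gamma_v-\delta_v$. In all cases
\[
\gamma_v\le100\delta_v+\tfrac1{20}\bigl(\ell_v^+(a+b)+\ell_v^+(b+c)+\ell_v^+(c+a)\bigr)+\tfrac54\bigl(\ell_v^+(a+b+c)+\delta_v\bigr).
\]
Summing over $v$ and using \eqref{EqUpper} and \eqref{EqLower}, we get
\[
\tfrac32h\le100+\tfrac3{20}(h+2)+\tfrac54(h+3),
\]
and so $h\le1041$.

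At the non-archimedean places every $\ell_v(s)$ is nonnegative. Therefore some archimedean place $v$ satisfies $\sum_s\ell_v(s)\le7h$, where $s$ runs over the seven subsums. Each term is at least $-2$, so $\ell_v(s)\le7h+12\le7300$ for every $s$. Lemma \ref{LemBalanced} with $L=7300$ now gives a coloring with an absolutely bounded number of colors.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Leader60}
R.~Baber, N.~Behague, A.~Calbet, D.~Ellis, J.~Erde, R.~Gray, M.-R.~Ivan, B.~Janzer, R.~Johnson, L.~Mili\'cevi\'c, J.~Talbot, T.~S.~Tan, and B.~Wickes.
A collection of open problems in celebration of Imre Leader's 60th birthday.
arXiv:2310.18163, 2023.

\bibitem{BDHL}
V.~Bergelson, W.~Deuber, N.~Hindman, and H.~Lefmann.
Rado's theorem for commutative rings.
\emph{J. Combin. Theory Ser. A}, 66(1):68--92, 1994.

\bibitem{BK}
J.~Byszewski and E.~Krawczyk.
Rado's theorem for rings and modules.
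arXiv:1804.05341.

\bibitem{CDW}
Y.~Chang, J.~A. De~Loera, and W.~J. Wesley.
Rado numbers and SAT computations.
arXiv:2210.03262, 2022.

\bibitem{FK}
J.~Fox and D.~J. Kleitman.
On Rado's boundedness conjecture.
\emph{J. Combin. Theory Ser. A}, 113(1):84--100, 2006.

\bibitem{GR}
R.~L. Graham and B.~L. Rothschild.
Ramsey's theorem for $n$-parameter sets.
\emph{Trans. Amer. Math. Soc.}, 159:257--292, 1971.

\bibitem{Green}
B.~Green.
100 open problems.
Manuscript.

\bibitem{Rado}
R.~Rado.
Studien zur Kombinatorik.
\emph{Math. Z.}, 36:424--470, 1933.

\bibitem{Straus}
E.~G. Straus.
A combinatorial theorem in group theory.
\emph{Math. Comp.}, 29:303--309, 1975.

\end{thebibliography}

\end{document}
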